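\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\uom}{\underline{\omega}}
\newcommand{\SI}{(\sX,\sD_{\uom})^{*}_{\mathrm{st}}}
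\newcommand{\cc}{\mathrm{C}}
\newcommand{\dd}{\mathrm{D}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title[Darmon points on orbifold pairs of Markoff type]{The Brauer--Manin obstruction controls Darmon points on orbifold pairs of Markoff type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strict Darmon and Campana points on a smooth cubic surface over a number field, with orbifold divisor supported on a triangle of rational lines. This includes all Markoff orbifold pairs. We prove that these points are dense in the Brauer--Manin set whenever at least two of the three weights are finite, and that this hypothesis is sharp. We also prove that the affine surface satisfies strong approximation with Brauer--Manin obstruction off any set of places of positive upper density.
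\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $k$ be a number field. Let $X\subset\PP^3_k$ be a smooth cubic surface with a plane section $D=D_1+D_2+D_3$ made of three non-concurrent lines defined over $k$. In suitable coordinates $D_i=\{x_0=x_i=0\}$ and, with $u_i=x_i/x_0$, the complement of $D$ is
\begin{equation}\label{eq:U}
U:\quad a_1u_1^2+a_2u_2^2+a_3u_3^2+b_1u_1+b_2u_2+b_3u_3+c=u_1u_2u_3,
\end{equation}
where $a_1a_2a_3\ne0$. We say that $U$ is of Markoff type. The main examples are the Markoff surfaces over $\QQ$,
\[
U_m:\quad u_1^2+u_2^2+u_3^2-u_1u_2u_3=m,\qquad m\in\ZZ\setminus\{0,4\}.
\]
Ghosh and Sarnak \cite{GS} showed that $U_m$ fails the integral Hasse principle for infinitely many $m$. The Brauer--Manin obstruction explains only some of these failures \cite{LM}, \cite{CTWX}, and the integral points are never dense in a non-empty integral Brauer--Manin set \cite[Cor.~1.2]{CTWX}.

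Mitankin and Uhlemann \cite{MU} began the study of semi-integral points on $U_m$. One gives $D_i$ a weight $\omega_i\in\ZZ_{\ge2}\cup\{\infty\}$. A Campana point meets $D_i$ modulo each prime with multiplicity zero or at least $\omega_i$, and a Darmon point with multiplicity divisible by $\omega_i$. A point is strict if it lies on $U$. They showed that there is no algebraic Brauer--Manin obstruction to the existence of strict points when some weight is finite, and they constructed such points for special $m$.

The underlying question is whether the Brauer group determines the closure of the semi-integral points. For Campana points Wei \cite{Wei} recently proved that it does, when $b_1=b_2=b_3=0$ and all weights are finite. He also treats the other plane sections of these surfaces. For the triangle he iterates the Vieta involutions, which makes the multiplicities large but does not make them divisible. Approximation by Darmon points has been studied on quadrics \cite{MNS}, toric varieties \cite{Moe} and stacky curves \cite{San}. Here we answer the question for both kinds of points, for every surface of Markoff type and all weights.

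\subsection*{Local-global principles}
Fix a finite set $S$ of places containing the Archimedean ones, and an $\sO_S$-model $(\sX,\sD_{\uom})$ of the pair $(X,\sum(1-1/\omega_i)D_i)$. We write $*=\cc$ for Campana points and $*=\dd$ for Darmon points. The definitions are recalled in \S\ref{sec:background}.

\begin{theorem}\label{thm:bm}
Let $*\in\{\cc,\dd\}$.
\begin{enumerate}
\item If at least two weights are finite, then $\SI(\sO_S)$ is dense in the Brauer--Manin set $\SI(\AA_k)^{\Br}$ for the product topology.
\item If at most one weight is finite and the Brauer--Manin set is non-empty, then $\SI(\sO_S)$ is not dense in it.
\end{enumerate}
\end{theorem}

In case (i) the Brauer--Manin obstruction is therefore the only one to the Hasse principle and to weak approximation for strict points. No place is omitted from the approximation. The surface $X$ need not be rational over $k$, and $\Br U$ may contain transcendental classes.

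Let $\partial_i$ be the residue along $D_i$, and put
\[
\begin{split}
B^{\cc}&=\{\beta\in\Br U:\ \partial_i\beta=0\text{ whenever }\omega_i<\infty\},\\
B^{\dd}&=\{\beta\in\Br U:\ \omega_i\partial_i\beta=0\text{ whenever }\omega_i<\infty\}.
\end{split}
\]
These groups are finite modulo constants, and they describe the closure exactly.

\begin{theorem}\label{thm:closure}
Suppose that at least two weights are finite. The closure of $\SI(\sO_S)$ in $\prod_v\SI(\sO_v)$ is the set of points orthogonal to $B^*$. In particular, strict semi-integral points satisfy weak weak approximation.
\end{theorem}

For Markoff surfaces this takes the following form. When $b_1=b_2=b_3=0$ the remaining cases can be worked out from the computation of $\Br U$ in \cite{CTWX} and \cite{TW}.

\begin{theorem}\label{thm:markoff}
Let $U=U_m$ and suppose that at least two weights are finite.
\begin{enumerate}
\item If $m-4$ is a square, then strict Campana points and strict Darmon points satisfy weak approximation.
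\item Suppose that none of $m$, $m-4$, $4-m$, $m(m-4)$ is a square, and let $\alpha_i=(u_i-2,m-4)$. The closure of the strict Darmon points is cut out by $\alpha_1+\alpha_2+\alpha_3$ and by those $\alpha_i$ for which both weights $\omega_j$, $j\ne i$, are even or infinite.
\end{enumerate}
\end{theorem}

\begin{remark}
The failure of weak weak approximation in \cite[Thm.~1.2(i)]{MU} comes from adeles lying on $D$, so it is compatible with Theorem~\ref{thm:closure}. However, Theorem~\ref{thm:bm}(ii) contradicts the assertion in \cite[Thm.~1.2(ii)]{MU} that weak approximation holds when exactly one weight is finite and $m-4$ is a square. If $\omega_i$ is the only finite weight, then $u_i$ is an integer at every strict point, and approximation fails at the real place. We do not address approximation away from that place for such weights.
\end{remark}

\subsection*{Integral points}
Theorem~\ref{thm:bm}(i) comes from a stronger statement, which also restricts the primes in the denominators. Let $\sU=\sX\setminus\bigcup\sD_i$.

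\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $\Sigma$ be a set of finite places of positive upper Dirichlet density. Let $(P_v)\in U(\AA_k)$ be orthogonal to $\Br U$, with $P_v\in\sU(\sO_v)$ for $v\notin S$. Then there is $P\in U(k)$, arbitrarily close to $P_v$ for $v\in S$, such that for each $v\notin S$ one of the following holds:
\begin{enumerate}
\item $P\in\sU(\sO_v)$;
\item $v\in\Sigma$, and the intersection multiplicities of $P$ with $\sD_1,\sD_2,\sD_3$ at $v$ are $(r,0,0)$ or $(0,r,0)$ with $n\mid r$.
\end{enumerate}
\end{theorem}

Already for $n=1$ this says that $U$ satisfies strong approximation with Brauer--Manin obstruction off $\Sigma$. Thus a failure of the integral Hasse principle on $U_m$ which the Brauer group does not explain disappears after inverting any set of primes of positive density. The point $P$ also avoids the vertices of $D$ modulo every $v\notin S$. Wei expected approximation to persist under this restriction, and noted that his method does not give it \cite[\S1]{Wei}.

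One motivation in \cite{MU} was to learn about integral points from semi-integral ones. Theorem~\ref{thm:closure} shows how much approximation can detect: an integral adelic point is a limit of Darmon points of weights $(n,n,n)$ for every $n$ if and only if it is orthogonal to $\Br U$.

\subsection*{Outline}
In \S\ref{sec:background} we recall the definitions and find the closure of the Brauer--Manin set. In \S\ref{sec:conics} we study the three conic bundles on $X$, whose general affine fibres are torsors under tori. The theorems are proved in \S\ref{sec:global}.

On a given fibre, the existence of a Darmon point requires an ideal class of a quadratic order to be an $n$-th power, and we have no control over the class group. We therefore first allow finitely many primes with the wrong multiplicity. We then translate along a second conic bundle, to reach a fibre of the first which nearly degenerates into two lines at these primes. On such a fibre a translation by an $n$-th power removes the primes altogether. Every prime introduced in these two steps has multiplicity divisible by $n$. The Brauer--Manin condition is what allows us to choose the initial primes so that this can be done.

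Several ingredients come from earlier work. Alternating between two fibrations is the method of Corvaja and Zannier \cite{CZ}, applied to conics by Coccia \cite{Coc} and Wei \cite{Wei}. Lemma~\ref{lem:descent} uses the descent of \cite{CTSSD} and \cite{CT90} for conic bundles with four singular fibres. The control of Brauer classes on a fibre through Hilbert's irreducibility theorem follows Harari \cite{Har}. Approximation on tori off infinite sets of places goes back to Prasad and Rapinchuk \cite{PR}.

\subsection*{Notation}
For a finite place $v$ we write $v(\cdot)$ for the normalised valuation, $\varpi_v$ for a uniformiser, $\FF_v$ for the residue field and $q_v$ for its order. The upper density of a set $\Sigma$ of finite places is
\[
\limsup_{s\to1^+}\ \sum_{v\in\Sigma}q_v^{-s}\Big/\log\frac1{s-1}.
\]
The letters $i,j,l$ denote $1,2,3$ in some order, and $D_i^\circ=D_i\setminus(D_j\cup D_l)$. Characters are written additively. We refer to \cite{CTS} for residues, purity and Faddeev's exact sequence.

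\section{Semi-integral points and their Brauer--Manin set}\label{sec:background}

\subsection{Semi-integral points}
We follow \cite{MNS} and \cite{MU}, keeping only strict points. A model consists of a flat proper $\sO_S$-scheme $\sX$ with generic fibre $X$, together with the closures $\sD_i$ of the $D_i$. For $v\notin S$, a point $P\in U(k_v)$ extends to an $\sO_v$-point of $\sX$. The ideal of $\sD_i$ pulls back to an ideal $(\varpi_v^r)$, and $n_v(\sD_i,P)=r$ is the intersection multiplicity. It is locally constant on $U(k_v)$.

\begin{definition}
For $v\in S$ put $\SI(\sO_v)=U(k_v)$. For $v\notin S$ let $\SI(\sO_v)$ be the set of $P\in U(k_v)$ such that, for each $i$, either $n_v(\sD_i,P)=0$, or $\omega_i<\infty$ and
\[
n_v(\sD_i,P)\ge\omega_i\quad\text{if }*=\cc,\qquad\qquad \omega_i\mid n_v(\sD_i,P)\quad\text{if }*=\dd.
\]
The sets $\SI(\sO_S)$ and $\SI(\AA_k)$ consist of those points of $U(k)$ and of $U(\AA_k)$ which lie in $\prod_v\SI(\sO_v)$. The Brauer--Manin set $\SI(\AA_k)^{\Br}$ consists of the points of $\SI(\AA_k)$ orthogonal to $\Br U$.
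\end{definition}

Weak approximation means that $\SI(\sO_S)$ is dense in $\prod_v\SI(\sO_v)$. Weak weak approximation means that $\SI(\sO_{S'})$ is dense in $\prod_{v\notin S'}\SI(\sO_v)$ for some finite $S'\supset S$.

\subsection{The closure of the Brauer--Manin set}
The group $\Br U/\Br k$ is finite \cite[Cor.~2.3]{CTWX}. The next result is a form of Harari's formal lemma; compare \cite[\S3]{MNS}.

\begin{proposition}\label{prop:formal}
Each $\beta\in B^*$ vanishes on $\SI(\sO_v)$ for almost all $v$. The closure of the Brauer--Manin set in $\prod_v\SI(\sO_v)$ is the set of points orthogonal to $B^*$.
\end{proposition}

\begin{proof}
For almost all $v$ the scheme $\sX_{\sO_v}$ is smooth, the $\sD_i$ form a relative strict normal crossings divisor, and $\beta$ extends to $\sU_{\sO_v}$ and has order prime to $v$. If $\beta\in B^{\cc}$, it extends across the components of finite weight, so it vanishes on Campana points. Let $\beta\in B^{\dd}$ and let $P$ be a local Darmon point. For each $\sD_i$ which $P$ meets, choose a local equation $f_i$ and write $f_i(P)=\epsilon_it_i^{\omega_i}$ with $\epsilon_i\in\sO_v^\times$. The equations $f_i=\epsilon_iz_i^{\omega_i}$ define a cover of a neighbourhood of $P$ which is smooth over $\sO_v$. By purity $\beta$ extends to this cover, and $P$ lifts to an $\sO_v$-point of it. Hence $\beta(P)=0$. It follows that orthogonality to $B^*$ is a closed condition.

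Let $B\subset\Br U$ be a finite subgroup mapping onto $\Br U/\Br k$. A local point $Q\in U(k_v)$ defines the character $\beta\mapsto\inv_v\beta(Q)$ of $B$. Let $\Lambda$ be the group generated by the characters which come from $\SI(\sO_v)$ for infinitely many $v$.

If $\beta\in B\setminus B^*$, then $r\partial_i\beta\neq0$ for some $i$ and some multiplicity $r>0$ allowed along $D_i$. By Hilbert's irreducibility theorem $r\partial_i\beta$ is non-zero at some point of $D_i^\circ(k)$. By Chebotarev's theorem it is non-zero at the reduction of this point for infinitely many $v$. For all large such $v$, a local point $Q$ with that reduction and with multiplicity $r$ has $\beta(Q)\ne0$, by functoriality of residues. So the annihilator of $\Lambda$ lies in $B^*$, and $\Lambda$ contains every character vanishing on $B\cap B^*$.

Now let $(P_v)$ be orthogonal to $B^*$ and let $S'$ be a large finite set of places. The sum of the characters of the $P_v$ with $v\in S'$ lies in $\Lambda$. We cancel it using semi-integral points at finitely many further places, and take integral points elsewhere. This gives a point of the Brauer--Manin set which agrees with $(P_v)$ on $S'$.
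\end{proof}

\section{Conic bundles on surfaces of Markoff type}\label{sec:conics}

\subsection*{Lines and tori}
The function $u_i$ extends to the conic bundle $\pi_i:X\to\PP^1$ defined by the planes through $D_i$. The fibre at infinity is $D_j+D_l$. The fibre over $u\in\AA^1$ is the plane conic with affine part
\begin{equation}\label{eq:fibre}
C_{i,u}:\quad g_u(u_j,u_l)+b_ju_j+b_lu_l+a_iu^2+b_iu+c=0,
\end{equation}
where $g_u(y,z)=a_jy^2-uyz+a_lz^2$. On $D_i^\circ\cong\Gm$, with coordinate $\lambda=x_j/x_l$, we have $\pi_i=a_j\lambda+a_l/\lambda$. Put
\[
\Delta_i=u^2-4a_ja_l,\qquad R_i=\Delta_i\cdot(a_iu^2+b_iu+c)+a_lb_j^2+ub_jb_l+a_jb_l^2.
\]
The quartic $R_i$ is the discriminant of the conic. As $X$ is smooth, $R_i$ is separable and each singular fibre is a pair of distinct lines. We say that the eight lines above the roots of $R_i$ have \emph{type $i$}. Such a line $\ell$ has equations
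\[
u_i=\rho_\ell,\qquad u_j=\lambda_\ell u_l+\sigma_\ell,\qquad\lambda_\ell\ne0,
\]
over its field of definition $k(\ell)$. It meets $D$ only at $\lambda_\ell\in D_i^\circ$, and it is a section of $\pi_j$ and of $\pi_l$. The other line $\ell'$ in its fibre has $\lambda_\ell\lambda_{\ell'}=a_l/a_j$. On $D_1$ we always take $\lambda=x_2/x_3$.

\begin{lemma}\label{lem:sixteen}
Choose one component in each of the four singular geometric fibres of $\pi_1$ over $\AA^1$. Exactly one line of type $2$ or $3$ meets the four chosen components.
\end{lemma}

\begin{proof}
In the notation of \cite[V.4]{Hart} take $D_1=E_6$. The five singular fibres are $F_{\nu6}+G_\nu$ for $1\le\nu\le5$. The lines of type $2$ or $3$ are the sixteen lines skew to $E_6$, namely $E_\nu$, $F_{\nu\nu'}$ with $\nu,\nu'\le5$, and $G_6$. Sending a line to the set of $\nu$ for which it meets $F_{\nu6}$ is a bijection onto the subsets of $\{1,\dots,5\}$ of odd size. Forgetting one index gives the claim.
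\end{proof}

Completing the square turns \eqref{eq:fibre} into
\begin{equation}\label{eq:centre}
g_u\big((u_j,u_l)-o\big)=-\frac{R_i}{\Delta_i},\qquad o=(o_j,o_l)=\frac{(2a_lb_j+ub_l,\ ub_j+2a_jb_l)}{\Delta_i}.
\end{equation}
At a root of $\Delta_i$ the squares of the two numerators of $o$ equal $4a_lR_i$ and $4a_jR_i$. So $o$ and $R_i/\Delta_i$ are regular on the open set $I_i\subset\AA^1$ obtained by removing those roots of $\Delta_i$ which are not roots of $R_i$. The matrices
\[
s+tJ_u,\qquad s^2-\Delta_it^2=1,\qquad J_u=\begin{pmatrix}u&-2a_l\\2a_j&-u\end{pmatrix},
\]
preserve $g_u$ and form a smooth group scheme $T_i$ over $I_i$. Its fibre $T_{i,u}$ acts on $C_{i,u}$ by acting linearly on $(u_j,u_l)-o$. Note that this action is also defined on the singular fibres.

Suppose that $u$ lies in a field $F\supset k$ and that $\Delta_i(u)R_i(u)\ne0$. Put
\[
K=F[\lambda]/(a_j\lambda^2-u\lambda+a_l),\qquad \xi=(u_j-o_j)-\lambda(u_l-o_l).
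\]
Then $C_{i,u}$ is the curve $\Nm_{K/F}\xi=-R_i/(a_j\Delta_i)$, and $T_{i,u}$ is the norm one torus of $K/F$, acting on $\xi$ by multiplication. We call $K$ the \emph{algebra of the fibre}. By Hilbert's Theorem 90, each element of $T_{i,u}(F)$ is $\theta/\bar\theta$ for some $\theta\in K^\times$.

\subsection*{Local points}
Call a finite place $v$ \emph{good} if the following hold:
\begin{itemize}
\item $q_v$ is odd and greater than $13$;
\item the coefficients of \eqref{eq:U} are integral at $v$, and $\sX_{\sO_v}$ is defined by this equation;
\item $a_1a_2a_3$ and the discriminants of the $R_i$ are units at $v$;
\item $\rho_\ell$, $\lambda_\ell^{\pm1}$, $\sigma_\ell$ and $o(\rho_\ell)$ are integral above $v$ for every line $\ell\not\subset D$.
\end{itemize}
Almost all places are good, and in this subsection $v$ is good.

A point $P\in U(k_v)$ is \emph{integral} if $u_1,u_2,u_3\in\sO_v$. We say that it has \emph{pole $(i,r)$} if $u_i\in\sO_v$ and $v(u_j)=v(u_l)=-r<0$. It then has multiplicity $r$ with $\sD_i$ and multiplicity zero with $\sD_j$ and $\sD_l$. Both conditions are open. If $u_i\in\sO_v$ and $P$ is not integral, then \eqref{eq:fibre} shows that $P$ has pole $(i,r)$ for some $r$, and that
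\begin{equation}\label{eq:red}
u_i\equiv a_j\frac{u_j}{u_l}+a_l\frac{u_l}{u_j}\pmod{\varpi_v}.
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $u\in\sO_v$ with $\Delta_i(u)R_i(u)\in\sO_v^\times$, and let $K$ be the algebra of $C_{i,u}$. Then $C_{i,u}$ has an integral point. If $K$ is a field, all its $k_v$-points are integral. If $K=k_v\times k_v$, a point with $\xi=(\xi_1,\xi_2)$ is integral when $v(\xi_1)=0$, and has pole $(i,|v(\xi_1)|)$ otherwise.
\end{lemma}

\begin{proof}
The ring $\sO_v[\lambda]$ is \'etale over $\sO_v$, the centre $o$ is integral, and the norm of $\xi$ is a prescribed unit. Every unit is a norm from $\sO_v[\lambda]$. The other claims follow by expanding $\xi$ in the basis $1,\lambda$.
\end{proof}

\begin{lemma}\label{lem:infinity}
Let $u\in k_v$ with $v(u)=-r<0$. The algebra of $C_{j,u}$ is split, and there is a bijection $\eta:C_{j,u}(k_v)\to k_v^\times$, equivariant for $T_{j,u}(k_v)\cong k_v^\times$, with the following properties.
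\begin{enumerate}
\item A point has pole $(i,r)$ if and only if $v(\eta)=-r$. In that case $u_l/\eta\equiv1\bmod\varpi_v$.
\item A point has pole $(l,r)$ if and only if $v(\eta)=0$.
\end{enumerate}
Moreover, some point of $C_{j,u}(k_v)$ with pole $(i,r)$ has $\Delta_i(u_i)R_i(u_i)\in\sO_v^\times$.
\end{lemma}

\begin{proof}
The centre of $C_{j,u}$ is integral and $v(R_j/\Delta_j)=-2r$. Put $y=u_i-o_i$ and $z=u_l-o_l$. The Newton polygon gives a factorisation over $k_v$,
\[
a_iy^2-uyz+a_lz^2=\kappa\,\eta\,\eta',\qquad \eta=z-\mu y,\quad\eta'=y-\mu'z,
\]
with $v(\kappa)=-r$ and $v(\mu)=v(\mu')=r$. So $\eta$ is an equivariant coordinate, and $v(\eta)+v(\eta')=-r$ by \eqref{eq:centre}. A point has pole $(i,r)$ if and only if $(y,z)\in\sO_v\times\varpi_v^{-r}\sO_v$. The substitution $(y,z)\mapsto(\eta',\eta)$ is an automorphism of this lattice. This proves (i), and (ii) follows by symmetry.

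By (i), the reduction of $u_j/u_l$ takes every value in $\FF_v^\times$ on the points with pole $(i,r)$. By \eqref{eq:red}, at most twelve of these values give a root of $\Delta_iR_i$.
\end{proof}

Fix an integer $e\ge1$ prime to $v$. For an open set $W\subset U(k_v)$, let $\Phi_i(W)$ be the set of $P\in U(k_v)$ such that $u=u_i(P)$ lies in $I_i$ and $\tau^eP\in W$ for some $\tau\in T_{i,u}(k_v)$. This set is open, because $T_i\to I_i$ is smooth. Put
\[
W_{i,v}=\Phi_i(\sU(\sO_v)),\qquad W'_v=\Phi_2(W_{1,v}).
\]
The following proposition is what allows translations by $e$-th powers to remove a pole whose order is not divisible by $e$.

\begin{proposition}\label{prop:lines}
Let $\ell$ be a line of type $i$ defined over $k_v$.
\begin{enumerate}
\item Every $k_v$-point of $\ell\cap U$ lies in $W_{i,v}$.
\item Suppose that $i=1$, that $P\in U(k_v)$ has pole $(1,r)$, and that the value of $u_2/(\lambda_\ell u_3)$ at $P$ is an $e$-th power modulo $\varpi_v$. Then $P\in W_v'$.
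\end{enumerate}
\end{proposition}

\begin{proof}
Put $\rho=\rho_\ell$, which lies in $I_i$. If $\Delta_i(\rho)\ne0$, then $\ell$ passes through the integral point $o(\rho)$, and $T_{i,\rho}\cong\Gm$ acts on $\ell$ by the homotheties centred there. A suitable $e$-th power carries any given point of $\ell\cap U$ as close to the centre as we wish.

If $\Delta_i(\rho)=0$, then
\[
g_\rho(y,z)=a_j(y-\lambda_\ell z)^2,\qquad J_\rho(y,z)=2a_j(y-\lambda_\ell z)\cdot(\lambda_\ell,1).
\]
As $R_i$ is separable, $R_i/\Delta_i$ does not vanish at $\rho$. By \eqref{eq:centre}, the function $y-\lambda_\ell z$ with $(y,z)=(u_j,u_l)-o$ is therefore a non-zero constant on $\ell$. So the elements $1+tJ_\rho$ act transitively on the $k_v$-points of $\ell\cap U$. They are all $e$-th powers, and $\ell$ has an integral point. This proves (i).

For (ii), let $Q$ be the point of $\ell$ with $u_2(Q)=u_2(P)$. It has pole $(1,r)$, and $u_2/u_3\equiv\lambda_\ell$ at $Q$. By Lemma~\ref{lem:infinity}(i) we have $Q=\tau P$ on the fibre of $\pi_2$, where $\tau$ is a unit congruent to $u_3(Q)/u_3(P)$. By Hensel's lemma $\tau$ is an $e$-th power, and $Q\in W_{1,v}$ by (i).
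\end{proof}

\subsection*{Brauer classes}
The lines also determine which characters are residues of classes on $U$. We view $k(D_1)=k(\lambda)$ as a quadratic extension of $k(u)$ through $\pi_1$.

\begin{proposition}\label{prop:extend}
Let $\chi\in\HH^1(D_1^\circ,\QQ/\ZZ)$. Suppose that $\cores_{k(\lambda)/k(u)}\chi=0$, and that $\chi(\lambda_\ell)=0$ in $\HH^1(k(\ell),\QQ/\ZZ)$ for every line $\ell$ of type $1$. Then $\chi=\partial_1\beta$ for some $\beta\in\Br U$.
\end{proposition}

\begin{proof}
Put $F=k(u)$. Let $C$ be the generic affine fibre of $\pi_1$, and let $\Lambda$ be the permutation module on its two geometric points at infinity. Taking divisors gives an exact sequence
\[
1\to\bar F^\times\to\bar F[C]^\times\to\Lambda\to\ZZ\to0.
\]
The group $\HH^2(F,\bar F[C]^\times)$ maps to $\Br C$, and its map to $\HH^2(F,\Lambda)=\HH^1(k(\lambda),\QQ/\ZZ)$ is the residue at infinity, up to sign. The map $\HH^2(F,\Lambda)\to\HH^2(F,\ZZ)$ is the corestriction. So the only obstruction to lifting $\chi$ lies in $\HH^3(F,\bar F^\times)$. By Tsen's theorem this group is $\HH^3(k,\bar k(u)^\times)$. That is a direct sum of $\HH^3(k,\bar k^\times)$ and of groups $\HH^3(k',\ZZ)$ for number fields $k'$, all of which vanish by class field theory. We obtain $\beta_0\in\Br C$ with residue $\chi$ along $D_1$.

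Let $b\in\AA^1$ be a closed point with residue field $\kappa$. We claim that the residues of $\beta_0$ along the components of $\pi_1^{-1}(b)$ all come from a single class $\psi_b\in\HH^1(\kappa,\QQ/\ZZ)$.

Suppose that $\kappa'/\kappa$ is a finite extension such that $\chi$ vanishes at the points of $D_1^\circ\times_{\AA^1}\operatorname{Spec}\kappa'$. Let $t$ be a parameter at $b$. By Hensel's lemma $\chi$ vanishes on $D_1^\circ\times_{\AA^1}\operatorname{Spec}\kappa'[[t]]$. So $\beta_0$ is unramified on the projective generic fibre over $\kappa'((t))$. Every Brauer class on a smooth projective conic comes from the ground field. Hence, over $\kappa'$, the residues of $\beta_0$ along the components of the fibre come from a single class $\psi'\in\HH^1(\kappa',\QQ/\ZZ)$.

If the fibre is smooth, take $\kappa'$ large. The residue then vanishes over $\bar\kappa$, so it comes from $\kappa$. If the fibre is singular, the hypothesis allows us to take for $\kappa'$ the field of definition of its two lines. If $\kappa'=\kappa$ we are done. Otherwise $[\kappa':\kappa]=2$ and the two residues over $\kappa'$ are conjugate, so $\psi'$ is invariant. As $\HH^2(\ZZ/2\ZZ,\QQ/\ZZ)=0$, it is the restriction of a class $\psi_b$. The fibre over $\kappa$ has the same function field as either line, so the claim follows.

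We may take $\psi_b=0$ for almost all $b$. Faddeev's sequence gives $\alpha\in\Br k(u)$ with residue $\psi_b$ at each $b\in\AA^1$. All fibres of $\pi_1$ are reduced, so $\beta=\beta_0-\pi_1^*\alpha$ lies in $\Br U$ by purity. Its residue along the horizontal curve $D_1$ is still $\chi$.
\end{proof}

\begin{lemma}\label{lem:eval}
Let $u\in k$ with $\Delta_1(u)R_1(u)\ne0$, suppose that the algebra $K$ of $C=C_{1,u}$ is a field, and let $P\in C(k)$. Let $\beta\in\Br U$, and let $\psi\in\HH^1(K,\QQ/\ZZ)$ be the value of $\partial_1\beta$ at the point at infinity of $C$. Then for all places $v$ and all $\theta\in(K\otimes k_v)^\times$ we have
\[
\beta\big((\theta/\bar\theta)P\big)-\beta(P)=\pm\cores_{K\otimes k_v/k_v}(\theta,\psi),
\]
with a sign independent of $v$ and $\theta$.
\end{lemma}

\begin{proof}
The projective conic $\bar C\cong\PP^1$ meets $D_1^\circ$ transversally, so $\psi$ is the residue of $\beta|_C$. By Faddeev's sequence $\cores\psi=0$, so the conjugate of $\psi$ is $-\psi$. Identify the Weil restriction of $\AA^1_K$ with $\AA^2_k$. The map $\theta\mapsto(\theta/\bar\theta)P$ extends to a smooth morphism $\AA^2\setminus\{0\}\to\bar C$, and the preimage of the point at infinity is the prime divisor $\Nm\theta=0$. Both the pull-back of $\beta$ and $\cores(\theta,\psi)$ are unramified off this divisor, with residue $\pm\psi$ along it. So their sum or their difference lies in $\Br\AA^2_k=\Br k$. Evaluating at $\theta=1$ gives the formula.
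\end{proof}

\section{Existence of points with prescribed multiplicities}\label{sec:global}

\subsection*{Approximation on tori}
Let $K/k$ be a quadratic field extension with norm one torus $T$, and write $K_v=K\otimes k_v$. Let $V$ be a finite set of places of $k$ containing the Archimedean ones. Let $\Pi$ be a set of places outside $V$ which split in $K$. We denote by $\Psi(V,\Pi)$ the group of continuous characters $\AA_K^\times/K^\times\AA_k^\times\to\RR/\ZZ$ which are unramified outside $V$ and trivial on $K_v^\times$ for all $v\in\Pi$.

\begin{lemma}\label{lem:torus}
\leavevmode
\begin{enumerate}
\item If $\Pi$ has upper density $d>0$, then $\#\Psi(V,\Pi)\le1/(2d)$.
\item If $(\theta_v)\in\prod_{v\in V}K_v^\times$ is killed by $\Psi(V,\Pi)$, then there is $\tau\in T(k)$ which is arbitrarily close to $\theta_v/\bar\theta_v$ for $v\in V$ and is a unit outside $V\cup\Pi$.
\end{enumerate}
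\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_r\in\Psi(V,\Pi)$ be distinct. The $L$-function of a non-trivial unitary Hecke character is holomorphic and non-zero at $1$. Summing over the primes of $K$ not above $V$, we get
\[
\sum_{\mathfrak p}\Big|\sum_{\nu=1}^r\exp\big(2\pi\sqrt{-1}\,\psi_\nu(\mathfrak p)\big)\Big|^2(\Nm\mathfrak p)^{-s}=r\log\frac1{s-1}+O(1)
\]
as $s\to1^+$. The primes above $\Pi$ contribute $2r^2\sum_{v\in\Pi}q_v^{-s}$. Hence $2r^2d\le r$, which is (i).

By Pontryagin duality, the idele $(\theta_v)$ in (ii) lies in the closure of the group generated by $K^\times$, $\AA_k^\times$, the unit ideles supported outside $V$, and the $K_v^\times$ with $v\in\Pi$. Take a nearby element of this group, with factor $\theta\in K^\times$, and put $\tau=\theta/\bar\theta$.
\end{proof}

If $\Pi$ has positive upper density, each $\psi\in\Psi(V,\Pi)$ has finite order, and we view it in $\HH^1(K,\QQ/\ZZ)$. Its triviality on $\AA_k^\times$ means that $\cores_{K/k}\psi=0$. By Chebotarev's theorem, $\psi$ vanishes on any finite extension of $K$ almost all of whose primes of degree one over $k$ lie above $\Pi$.

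\begin{lemma}\label{lem:exceptional}
Let $\Sigma$ have upper density $d>0$. For all but finitely many quadratic extensions $K/k$, the places of $\Sigma$ which split in $K$ have upper density at least $d/4$.
\end{lemma}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_r$ be the characters, with values $\pm1$, of distinct exceptional fields. Let $s\to1^+$ along a sequence which realises the upper density of $\Sigma$. Then
\[
-\sum_{v\in\Sigma}\sum_{\nu=1}^r\epsilon_\nu(v)q_v^{-s}\ge\Big(\frac{rd}2+o(1)\Big)\log\frac1{s-1}.
\]
By Cauchy--Schwarz and orthogonality, the left side is at most $(\sqrt r+o(1))\log\frac1{s-1}$. So $r\le4/d^2$.
\end{proof}

\subsection*{Preliminary choices}
We now fix the data of Theorem~\ref{thm:main} and open neighbourhoods $\sN_v$ of $P_v$ for $v\in S$. An \emph{$\sN$-point} is a point of $U(k)$ lying in $\sN_v$ for all $v\in S$. We may shrink the $\sN_v$. We may also add a place $v$ to $S$, provided that we take $\sN_v\subset\sU(\sO_v)$.

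Let $d$ be the upper density of $\Sigma$, and put
\[
h=\lfloor2/d\rfloor!,\qquad e=h^2n.
\]
The sets $W_{i,v}$ and $W_v'$ refer to this $e$. Let $L/k$ be a finite Galois extension over which all lines of $X$ are defined. We take it to contain the exceptional fields of Lemma~\ref{lem:exceptional} and all $e$-th roots of the $\lambda_\ell$, hence also the $e$-th roots of unity.

We use two finite families of Brauer classes. For the first, let $M=L(\lambda^{1/e})$, where $\lambda$ is the coordinate on $D_1$. The conjugate of $\lambda$ over $k(u)$ is $\lambda_\ell\lambda_{\ell'}/\lambda$, so $M/k(u)$ is Galois. Put $G=\Gal(M/k(u))$ and $H=\Gal(M/k(\lambda))$. As $M$ is unramified over $D_1^\circ$, a character $\chi$ of $H$ is an element of $\HH^1(D_1^\circ,\QQ/\ZZ)$. For each such $\chi$ satisfying the hypotheses of Proposition~\ref{prop:extend}, fix $\beta_\chi\in\Br U$ with $\partial_1\beta_\chi=\chi$.

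For the second, write $E=k[u]/(R_1)$ as a product of fields $E_\nu$, and let $\rho=(\rho_\nu)$ be the class of $u$. Choose $\delta=(\delta_\nu)\in E^\times$ such that the two lines above $\rho_\nu$ have field of definition $E_\nu(\sqrt{\delta_\nu})$. Put
\[
A_\nu=\cores_{E_\nu(u)/k(u)}(u-\rho_\nu,\delta_\nu)\in\Br k(u).
\]
The only residue of $A_\nu$ on $\AA^1$ is $\delta_\nu$, at $\rho_\nu$. Hence $\pi_1^*A_\nu\in\Br U$. The class $A\in\Br k(u)$ of the generic conic of $\pi_1$ has the same residues on $\AA^1$ as $\sum A_\nu$. It is unramified at infinity, where the fibre is split. Faddeev's sequence gives
\begin{equation}\label{eq:A}
A=A_0+\sum_\nu A_\nu\quad\text{with }A_0\in\Br k,\qquad\qquad\Nm_{E/k}\delta\in k^{\times2}.
\end{equation}

Let $B$ be the finite group generated by the $\beta_\chi$ and the $\pi_1^*A_\nu$. Enlarge $S$ so that every $v\notin S$ is good, prime to $e$ and unramified in $L$, and so that $\delta$ is a unit above $v$ and $B$ vanishes on $\sU(\sO_v)$. Shrink the $\sN_v$ so that each element of $B$ is constant on them. The Brauer--Manin condition gives
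\begin{equation}\label{eq:BM}
\sum_{v\in S}\inv_v\beta(Q_v)=0\qquad\text{for all }\beta\in B\text{ and }(Q_v)\in\prod_{v\in S}\sN_v.
\end{equation}
This is all that we use of it, and it persists when further places are added to $S$.

\begin{lemma}\label{lem:hilbert}
After enlarging $S$ and changing $P_v$ at the new places, we may assume that every $\sN$-point $P$ has the following properties.
\begin{enumerate}
\item For each $i$ we have $\Delta_iR_i\neq0$ at $u_i(P)$, and the algebra of $C_{i,u_i(P)}$ is a field not contained in $L$.
\item The specialisation of $M$ at $u=u_1(P)$ is a field.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_1=M$, and $M_i=L(u,\sqrt{\Delta_i})$ for $i=2,3$. By Hilbert's irreducibility theorem there is $t_i\in k$, not a root of $\Delta_iR_i$, at which $M_i$ specialises to a field. For each $i$ and each conjugacy class of $\Gal(M_i/k(u))$, choose a new place $v$ which has that Frobenius class in this field. We take $t_i$ integral and $\Delta_i(t_i)R_i(t_i)$ a unit at $v$. Replace $P_v$ by an integral point of $C_{i,t_i}$, which exists by Lemma~\ref{lem:smooth}, and add $v$ to $S$ with a small neighbourhood $\sN_v$.

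For an $\sN$-point $P$, the decomposition group of $M_i$ at $u_i(P)$ now meets every conjugacy class. It is therefore the whole group. As $M_1$ contains $L(u,\sqrt{\Delta_1})$, both claims follow.
\end{proof}

\subsection*{Descent}
We need the following result on rational points. Let $Z\subset\PP^7_k$ be a geometrically integral complete intersection of two quadrics which is not a cone. Then the smooth locus of $Z$ satisfies the Hasse principle \cite{Mol} and weak approximation \cite[Thm.~3.11]{CTSSD}.

Let $\Xi$ be the group of characters $\chi$ of $\Gal(L/k)$ with $2\chi=0$ which vanish on the stabiliser of every line of type $2$ or $3$.

\begin{lemma}\label{lem:descent}
There is an $\sN$-point $P$ such that, with $r_v=\max\{0,-v(u_1(P))\}$,
\[
\sum_{v\notin S}r_v\,\chi(\Frob_v)=0\qquad\text{for all }\chi\in\Xi.
\]
\end{lemma}

\begin{proof}
Move each $P_v$ slightly, so that $u_v=u_1(P_v)$ is not a root of $R_1$. Consider the quaternion algebras $(u_v-\rho,\delta)_w$ at the places $w$ of $E$ above $v$. If $v\notin S$, then $R_1$ is separable modulo $v$, so $u_v-\rho$ is a unit at all but at most one such $w$. Since each $A_\nu(u_v)$ vanishes, all these algebras are split. By \eqref{eq:BM}, their invariants over all places of $E_\nu$ sum to zero. Class field theory therefore gives $\gamma\in E^\times$ with $(\gamma,\delta)_w=(u_v-\rho,\delta)_w$ for all $w$.

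Consider the $k$-variety
\begin{equation}\label{eq:torsor}
x-\rho t=\gamma(y^2-\delta z^2),
\end{equation}
where $x,t$ are variables in $k$ and $y,z$ are variables in $E$. Eliminating $x$ and $t$ identifies it with the affine cone over an intersection of two quadrics $Z\subset\PP^7$. Over $\bar k$, with indices running over the four roots $\varrho$ of $R_1$, the equations of $Z$ can be written as
\[
\sum_\varrho y_\varrho z_\varrho=\sum_\varrho\varrho\,y_\varrho z_\varrho=0.
\]
The singular points are the eight coordinate points. So $Z$ is a normal complete intersection, and hence geometrically integral. It is not a cone, since it lies on a smooth quadric.

The open subset $t\Nm_{E/k}(x-\rho t)\ne0$ of \eqref{eq:torsor} is smooth and birational to $Z\times\AA^1$. For every $v$ it has a $k_v$-point with $(x,t)=(u_v,1)$. It therefore has a $k$-point with $(x,t)$ close to $(u_v,1)$ for $v\in S$. Put $u=x/t$. By \eqref{eq:A} we have $A(u)=A_0+\cores_{E/k}(\gamma,\delta)$. The image of this class in $\Br k_v$ is $A(u_v)=0$. Hence $A(u)=0$, and the conic over $u$ has a $k$-point. By the implicit function theorem it meets each $\sN_v$, so by weak approximation it contains an $\sN$-point $P$.

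Let $\chi\in\Xi$, and let $v\notin S$ with $\chi(\Frob_v)\ne0$. We claim that $m_v=\min\{v(x),v(t)\}$ is even. No line of type $2$ or $3$ is defined over $k_v$, so by Lemma~\ref{lem:sixteen} the element $\delta$ is not a square in $E\otimes k_v$. As its norm is a square, $\delta$ is a non-square unit at two or more places $w\mid v$. As $R_1$ is separable modulo $v$, at one of them $w(x-\rho t)=m_v$. At this place $(\gamma,\delta)_w$ is split, so both factors on the right of \eqref{eq:torsor} have even valuation. This proves the claim.

Since $r_v=v(t)-m_v$, global reciprocity gives
\[
\sum_{v\notin S}r_v\,\chi(\Frob_v)=\sum_{v\notin S}\inv_v(t,\chi)=-\sum_{v\in S}\inv_v(t,\chi).
\]
The last sum vanishes because $t$ is close to $1$ at the places of $S$.
\end{proof}

\subsection*{Choosing the poles}
We next make two translations, along $\pi_2$ and then along $\pi_1$. After them every pole is of a kind covered by Proposition~\ref{prop:lines}.

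\begin{proposition}\label{prop:first}
There is an $\sN$-point $P$ such that, for every $v\notin S$, the fibre $C_{1,u_1(P)}$ has a $k_v$-point which is integral or lies on a line of type $2$ or $3$ defined over $k_v$.
\end{proposition}

\begin{proof}
Take a point $P_0$ as in Lemma~\ref{lem:descent}, and let $V_0=\{v\notin S:r_v>0\}$. Moving $P_0$ along its fibre of $\pi_1$ does not change the $r_v$. By Lemma~\ref{lem:infinity} and weak approximation on this fibre, we may assume that at each $v\in V_0$ the point $P_0$ has pole $(2,r_v)$ and $\Delta_2(u)R_2(u)$ is a unit, where $u=u_2(P_0)$.

Let $K$ be the algebra of $C_{2,u}$. Let $V\supset S\cup V_0$ be a finite set outside which $P_0$ is integral and $\Delta_2(u)R_2(u)$ is a unit. For $v\in V$ we choose $\theta_v\in K_v^\times$ and put $Q_v=(\theta_v/\bar\theta_v)P_0$, as follows.
\begin{itemize}
\item If $v\in S$ or $P_0$ is integral at $v$, take $\theta_v=1$.
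\item If $v\in V_0$, then $v$ splits in $K$ by Lemma~\ref{lem:smooth}. Take $\theta_v=(\varpi_v^{\pm r_v},1)$, with the sign that makes $Q_v$ integral.
\item Otherwise $P_0$ has a pole $(1,r)$. By Lemma~\ref{lem:infinity} there is a unit $\theta_v$ such that $Q_v$ has pole $(1,r)$ and $\Delta_1R_1$ is a unit at $u_1(Q_v)$.
\end{itemize}
By Lemma~\ref{lem:smooth}, for $v\in V\setminus S$ every point near $Q_v$ lies on a fibre of $\pi_1$ with an integral point.

Let $\Pi$ be the set of $v\notin V$ which split in $K$ and for which some line of type $2$ or $3$ is defined over $k_v$. It contains almost all places totally split in $KL$, so it has positive upper density. Let $\psi\in\Psi(V,\Pi)$. Then $\psi$ vanishes on $Kk(\ell)$ for each line $\ell$ of type $2$ or $3$. Since $K\not\subset L$, it is the restriction of a character $\chi$ of $\Gal(L/k)$ which vanishes on the stabilisers of these lines. Also $2\chi=\cores\psi=0$, so $\chi\in\Xi$. As $\chi$ is unramified outside $S$,
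\[
\psi\big((\theta_v)\big)=\sum_{v\in V}\chi(\Nm\theta_v)=\sum_{v\in V_0}r_v\,\chi(\Frob_v)=0.
\]

Take $\tau$ from Lemma~\ref{lem:torus}(ii) and put $P=\tau P_0$. This point is close to $Q_v$ for $v\in V$, and it is integral outside $V\cup\Pi$ by Lemma~\ref{lem:smooth}. At $v\in\Pi$ there is nothing to prove, because a line of type $2$ or $3$ meets every affine fibre of $\pi_1$.
\end{proof}

\begin{proposition}\label{prop:second}
There is an $\sN$-point which, for every $v\notin S$, is integral or lies in $W_{2,v}\cup W_{3,v}\cup W'_v$.
\end{proposition}

\begin{proof}
Take $P$ as in Proposition~\ref{prop:first}, and put $u=u_1(P)$. Let $K=k(\lambda_0)$ be the algebra of $C_{1,u}$, where $a_2\lambda_0^2-u\lambda_0+a_3=0$. Let $V\supset S$ be a finite set outside which $P$ is integral and $\Delta_1(u)R_1(u)$ is a unit. Put $Q_v=P$ for $v\in S$. For $v\in V\setminus S$ let $Q_v$ be the local point given by Proposition~\ref{prop:first}. Write $Q_v=(\theta_v/\bar\theta_v)P$.

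For $v\in V\setminus S$ every $\beta\in B$ vanishes at $Q_v$. Indeed, the affine part of a line has an integral point, and $\beta$ is constant on it. So \eqref{eq:BM} and global reciprocity give
\begin{equation}\label{eq:sum}
\sum_{v\in V}\inv_v\beta(Q_v)=0=\sum_{v\in V}\inv_v\beta(P)\qquad\text{for all }\beta\in B.
\end{equation}

Let $\Pi$ be the set of $v\notin V$ for which there are an embedding $K\subset k_v$ and a line $\ell$ of type $1$ over $k_v$ with $\lambda_0/\lambda_\ell\in k_v^{\times e}$. By Lemma~\ref{lem:hilbert}(ii), the specialisation $M_u$ of $M$ is a field with $\Gal(M_u/k)=G$ and $\Gal(M_u/K)=H$. The set $\Pi$ contains almost all places totally split in $M_u$, so it has positive upper density.

Let $\psi\in\Psi(V,\Pi)$. For a line $\ell$ of type $1$, let $H_\ell\subset H$ be the subgroup fixing the subfield $k(\ell)((\lambda/\lambda_\ell)^{1/e})$ of $M$. The fixed field of $H_\ell$ in $M_u$ contains $K$, $k(\ell)$ and an $e$-th root of $\lambda_0/\lambda_\ell$. Almost all its primes of degree one over $k$ therefore lie above $\Pi$, and $\psi$ vanishes on it. So $\psi$ is the specialisation of a character $\chi$ of $H$ which vanishes on every $H_\ell$.

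The point $\lambda_\ell$ lifts to the $k(\ell)$-point $\mu=1$ of the cover $\mu^e=\lambda/\lambda_\ell$, on which $\chi$ vanishes. Hence $\chi(\lambda_\ell)=0$. Moreover $\cores_H^G\chi=0$, since $\cores_{K/k}\psi=0$. Thus $\chi$ satisfies the hypotheses of Proposition~\ref{prop:extend}, and $\beta_\chi\in B$ is defined. By Lemma~\ref{lem:eval} and \eqref{eq:sum},
\[
\psi\big((\theta_v)\big)=\pm\sum_{v\in V}\big(\inv_v\beta_\chi(Q_v)-\inv_v\beta_\chi(P)\big)=0.
\]

Take $\tau$ from Lemma~\ref{lem:torus}(ii) and put $P'=\tau P$. This is an $\sN$-point, and it is integral outside $V\cup\Pi$. For $v\in V\setminus S$ it is close to $Q_v$, so by Proposition~\ref{prop:lines}(i) it is integral or lies in $W_{2,v}\cup W_{3,v}$. Finally, let $v\in\Pi$ and suppose that $P'$ is not integral at $v$. Then it has a pole $(1,r)$, and by \eqref{eq:red} its value of $u_2/u_3$ is congruent to $\lambda_0$ or to $\bar\lambda_0$. With $\ell$ as in the definition of $\Pi$, both $\lambda_0/\lambda_\ell$ and $\bar\lambda_0/\lambda_{\ell'}=\lambda_\ell/\lambda_0$ are $e$-th powers. So $P'\in W_v'$ by Proposition~\ref{prop:lines}(ii).
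\end{proof}

\subsection*{Removing the poles}
Translations by high powers meet no obstruction.

\begin{lemma}\label{lem:move}
Let $P$ be an $\sN$-point, let $u=u_i(P)$ and let $f\ge1$. Let $V\supset S$ be a finite set outside which $P$ is integral. Let $\tau_v\in T_{i,u}(k_v)$ for $v\in V$, with $\tau_v=1$ for $v\in S$. Then there is an $\sN$-point $P'$, arbitrarily close to $\tau_v^{hf}P$ for $v\in V$, such that at each $v\notin V$ either $P'$ is integral, or $v\in\Sigma$ and $P'$ has a pole $(i,r)$ with $f\mid r$.
\end{lemma}

\begin{proof}
Add to $V$ the places at which $\Delta_i(u)R_i(u)$ is not a unit, and put $\tau_v=1$ there. At these places a point close to $P$ is integral. Let $K$ be the algebra of $C_{i,u}$, and let $\Pi$ be the set of places of $\Sigma\setminus V$ which split in $K$. As $K\not\subset L$, the field $K$ is not exceptional, so $\Pi$ has upper density at least $d/4$. By Lemma~\ref{lem:torus}(i) the group $\Psi(V,\Pi)$ has order at most $2/d$, so it kills every $h$-th power. Lemma~\ref{lem:torus}(ii) gives $\tau\in T_{i,u}(k)$ which is close to $\tau_v^h$ for $v\in V$ and is a unit outside $V\cup\Pi$. By Lemma~\ref{lem:smooth} we may take $P'=\tau^fP$.
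\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the point of Proposition~\ref{prop:second}. Partition the finitely many $v\notin S$ at which it is not integral into sets $V_3$, $V_2$, $V'$, where it lies in $W_{3,v}$, $W_{2,v}$, $W'_v$ respectively.

We apply Lemma~\ref{lem:move} three times. Each time $V$ contains $S\cup V_3\cup V_2\cup V'$ and all places where the current point is not integral, and $\tau_v=1$ unless stated otherwise. Every local condition below is open, so it is preserved at the places with $\tau_v=1$. Note that an $e$-th power is an $hf$-th power both for $f=n$ and for $f=hn$.

First take $i=3$ and $f=hn$. For $v\in V_3$ choose $\tau_v$ so that the translated point is integral. The new poles lie at a finite set of places $V''\subset\Sigma$, and have the form $(3,r)$ with $hn\mid r$.

Next take $i=2$ and $f=n$. Choose $\tau_v$ so that the translated point is integral for $v\in V_2$ and lies in $W_{1,v}$ for $v\in V'$. The new poles lie at places of $\Sigma$, and have the form $(2,r)$ with $n\mid r$.

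Finally take $i=1$ and $f=n$. For $v\in V'$ choose $\tau_v$ so that the translated point is integral. For $v\in V''$, Lemma~\ref{lem:infinity} shows that $\varpi_v^{\pm r}\in T_{1,u}(k_v)$, with a suitable sign, turns the pole $(3,r)$ into a pole $(2,r)$. This element is an $hn$-th power, and we take it as $\tau_v^{hn}$. The new poles lie at places of $\Sigma$, and have the form $(1,r)$ with $n\mid r$.

The result is an $\sN$-point. At each $v\notin S$ it is integral, or $v\in\Sigma$ and it has a pole $(1,r)$ or $(2,r)$ with $n\mid r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bm}]
For (i) we may assume that $\omega_1$ and $\omega_2$ are finite. Let $(P_v)$ lie in the Brauer--Manin set. Let $S'\supset S$ be a finite set containing the places at which we wish to approximate and those at which $P_v$ is not integral. Apply Theorem~\ref{thm:main} with $S'$ and $n=\omega_1\omega_2$. The resulting point is semi-integral outside $S'$. It is semi-integral at the places of $S'\setminus S$ because the multiplicities are locally constant.

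For (ii) we may assume that $\omega_2=\omega_3=\infty$. The function $u_1$ is regular on $X\setminus(D_2\cup D_3)$, so $Nu_1$ is regular on $\sX\setminus(\sD_2\cup\sD_3)$ for some integer $N\ge1$. Hence $u_1$ maps $\SI(\sO_S)$ into $N^{-1}\sO_S$, which is closed and discrete in $\prod_{v\in S}k_v$. As $\Br U/\Br k$ is finite, the Brauer--Manin set projects onto a non-empty open subset of $\prod_{v\in S}U(k_v)$. The image of such a set under $u_1$ is not discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
The first claim follows from Theorem~\ref{thm:bm}(i) and Proposition~\ref{prop:formal}. For the second, choose $P\in U(k)$, which exists because a smooth cubic surface containing a rational line is unirational. Choose a finite $S'\supset S$ outside which $P$ is integral and a finite set of generators of $B^*/\Br k$ vanishes on all local semi-integral points. Any point of $\prod_{v\notin S'}\SI(\sO_v)$, completed by $P$ at the places of $S'$, is orthogonal to $B^*$. Now apply the first claim with $S'$ in place of $S$.
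\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markoff}]
Suppose that $m-4$ is a square, and let $\beta\in\Br U_m$. For $\epsilon=\pm1$ the line $u_i=2\epsilon$, $u_j=\epsilon u_l+\sqrt{m-4}$ is defined over $\QQ$ and meets $D_i^\circ$ transversally at $\lambda=\epsilon$. As $\beta$ is constant on its affine part, $\partial_i\beta$ vanishes at $\lambda=\pm1$. The group $\HH^1(\mathbb{G}_{m,\QQ},\QQ/\ZZ)$ is generated by the constant classes and the class of the cover $\sqrt\lambda$. Since $-1$ is not a square, $\partial_i\beta=0$ for every $i$, and so $\beta\in\Br X$. The surface $X$ is rational because $\pi_1$ has a section. Hence $\Br U_m=\Br\QQ$, and (i) follows from Theorem~\ref{thm:closure}.

Under the hypotheses of (ii), the $\alpha_i$ generate $\Br U_m/\Br\QQ$ \cite[Cor.~4.3 and Prop.~4.5]{LM}. The residue of $\alpha_i$ is trivial along $D_i$ and is the class of $m-4$ along $D_j$ and $D_l$. So $\alpha=\alpha_1+\alpha_2+\alpha_3$ is unramified, and $\alpha_i\in B^{\dd}$ exactly when $\omega_j$ and $\omega_l$ are even or infinite. Modulo constants every class is one of $0$, $\alpha$, $\alpha_i$, $\alpha+\alpha_i$. Theorem~\ref{thm:closure} now gives (ii).
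\end{proof}

\end{document}
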